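\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rth}{{\mathbb{R}^3}}
\newcommand{\sph}{{\mathbb{S}^2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\ep}{\varepsilon}

\title[Upper bounds for critical and supercritical kernels]{Propagation of uniform upper bounds for critical and supercritical relativistic Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global well-posedness and time-uniform pointwise bounds for large solutions of the spatially homogeneous relativistic Boltzmann equation in two regimes where the conservation laws leave no room. The first is the massless equation with soft cross section $g^a$, $-2\le a<0$. It is supercritical: mass, energy and entropy do not control the collision frequency. We show that bounded solutions never blow up. For the scale invariant cross section $g^{-2}$ of $\lambda\phi^4$ theory no symmetry is assumed, and for the other exponents the data are radial. The second is the massive equation with the energy critical neutrino cross section $\sigma\approx g^2$, again without symmetry. In both regimes Maxwellian upper bounds propagate uniformly in time. The main tool is a maximum principle for the mean energy of the particles lying beyond a given energy level.
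\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

This article is about large solutions of the spatially homogeneous Boltzmann equation of special relativity \cite{DeGroot}. We consider interactions for which a small group of particles at a very low or a very high energy could conceivably decouple from the rest of the gas and form a singularity, and we prove that this does not happen.

\subsection{Relativistic Boltzmann equation}
A particle of momentum $p\in\rth$ has energy $p^0=\sqrt{\ms^2+|p|^2}$, where the rest mass is $\ms=1$ or $\ms=0$. The density $f(p,t)\ge0$ obeys
\begin{equation}\label{RBE}
\partial_tf=Q(f,f)=Q^+(f,f)-f\,Lf,\qquad f(p,0)=f_0(p),
\end{equation}
with gain term and collision frequency
\[
Q^+(f,h)=\int_\rth\!\int_\sph B\,f(p')h(q')\,d\omega\,dq,\qquad
Lf=\int_\rth\!\int_\sph B\,f(q)\,d\omega\,dq .
\]
Here $d\omega$ is the uniform \emph{probability} measure on $\sph$, and
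\[
B=v_\phi\,\sigma(g,\theta),\quad v_\phi=\frac{g\sqrt s}{p^0q^0},\quad
g^2=g(p,q)^2=2(p^0q^0-p\cdot q-\ms^2),\quad s=g^2+4\ms^2 .
\]
One has $g^2\le s\le 4p^0q^0$. By a \emph{solution} we mean a nonnegative $f$ for which $Q^+(f,f)$ and $fLf$ belong to $L^1(\rth)$, locally integrably in time, and $f(t)=f_0+\int_0^tQ(f,f)\,dt'$ in $L^1(\rth)$. We always assume $f_0\not\equiv0$.

\subsection{Notation}
\begin{itemize}
\item The energies in a collision are written
$x=p^0$, $y=q^0$, $x'=p'^0$, $y'=q'^0$, and $z=x+y=x'+y'$.
\item The moments are $m_j(f)=\int_\rth (p^0)^jf\,dp$ for $j\in\mathbb R$. Thus $m_0$ is the mass (particle number) and $m_1$ is the energy.
\item We put $\Delta\varphi=\varphi(p')+\varphi(q')-\varphi(p)-\varphi(q)$ and $\hat p=p/|p|$.
\item The letters $c$ and $C$ stand for positive constants which may vary between lines.
\end{itemize}

\subsection{Center of momentum framework}
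The outgoing momenta are
\[
p'=\frac{p+q}2+\frac g2\Big(\omega+\frac{(p+q)\cdot\omega}{\sqrt s\,(z+\sqrt s)}\,(p+q)\Big),\qquad q'=p+q-p',
\]
so that
\begin{equation}\label{xprime}
x'=\frac z2+\frac{g}{2\sqrt s}\,\omega\cdot(p+q).
\end{equation}
The scattering angle $\theta\in[0,\pi]$ satisfies $g(p,q')=g\cos(\theta/2)$ and has the law $\frac12\sin\theta\,d\theta$. The map $\omega\mapsto-\omega$ exchanges $p'$ with $q'$ and $\theta$ with $\pi-\theta$. The measure $B\,d\omega\,dq\,dp$ is symmetric in the incoming and outgoing pairs \cite{StrainCoord,STV}, whence
\begin{equation}\label{weak}
\int_\rth Q(f,f)\varphi\,dp=\frac12\iiint B\,f(p)f(q)\,\Delta\varphi\;d\omega\,dq\,dp .
\end{equation}

\subsection{Main results}

\subsubsection{Hypotheses on the collision kernel}
We work under one of two hypotheses.
\begin{itemize}
\item[(S)] $\ms=0$, and $\sigma$ is a positive multiple of $g^a$ with $-2\le a<0$. If $a>-2$, the initial datum is radial.
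\item[(C)] $\ms=1$, $a=2$, and $\sigma_-g^2\le\sigma(g,\theta)\le\sigma_+g^2$ for constants $\sigma_\pm>0$.
\end{itemize}
The case $a=-2$ of (S) is the kinetic equation of the massless $\lambda\phi^4$ field with classical statistics \cite{DN,MDN}. Hypothesis (C) contains the cross section of the neutrino gas; see \cite{DeGroot} and \cite[Appendix B]{StrainNewton}.

In both cases
\begin{equation}\label{Bupper}
B\le C(xy)^{a/2},\qquad Lf\le C\,x^{a/2}\,m_{a/2}(f).
\end{equation}
For $0<a<2$ the moment $m_{a/2}$ lies strictly between the two conserved ones. Under (C) it is the energy itself, and we call the problem \emph{critical}. Under (S) it cannot be estimated by mass, energy and entropy, and we call the problem \emph{supercritical}.

\begin{theorem}{\bf[Uniform upper bound, supercritical case]}\label{thmS}
Assume {\rm(S)}. Let $0\le f_0\in L^\infty(\rth)$ have finite energy. Then \eqref{RBE} has a global solution which conserves mass, momentum and energy, and
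\[
\sup_{t\ge0}\|f(t)\|_{L^\infty}\le C,
\]
where $C$ depends only on $\sigma$, $m_0(f_0)$, $m_1(f_0)$ and $\|f_0\|_{L^\infty}$. It is the only solution for which $\|f(t)\|_{L^\infty}+m_1(f(t))$ is locally bounded.
\end{theorem}

\begin{theorem}{\bf[Well-posedness and upper bounds, critical case]}\label{thmC}
Assume {\rm(C)}. Let $f_0\ge0$ and $m_k(f_0)<\infty$ for some $k>1$.
\begin{enumerate}
\item There is a global solution which conserves mass, momentum and energy. It is the only solution with $m_1(f(t))\le m_1(f_0)$.
\item For some $c,C>0$ we have $\int_\rth f(p,t)\,e^{c\min\{t,1\}p^0}dp\le C$ for all $t\ge0$.
\item If $(p^0)^rf_0\in L^\infty$ for some $0\le r<k-1$, then $\sup_{t\ge0}\|(p^0)^rf(t)\|_{L^\infty}<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}{\bf[Maxwellian upper bounds]}\label{thmM}
Assume {\rm(S)} or {\rm(C)}, and let $0\le f_0\le C_0e^{-R_0p^0}$ with $R_0>0$. Then there are $C_1,R_1>0$ such that the solution above satisfies
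\[
f(p,t)\le C_1e^{-R_1p^0}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

Pointwise bounds follow once $Q^+(f,f)$ is dominated by a multiple of $Lf$. For our kernels this requires showing that $m_{a/2}$ does not concentrate at $p^0=0$ or at $p^0=\infty$. There are two obstacles.
\begin{itemize}
\item The rate in \eqref{Bupper} is a product. Under (S), a group of $N$ particles of energy $E\ll1$ collides with itself at the rate $NE^{a}$ and with the rest of the gas at the rate $E^{a/2}$, so it can evolve on its own. Under (C), the usual moment inequality reads $m_2'\le Cm_2^2$. This is the inequality of the multiplicative coagulation equation, whose solutions do gel in finite time (see \cite{Fournier}).
\item Maxwellians of every temperature are stationary, and near one of them a moment that is not conserved can increase or decrease. Such a moment is therefore not a Lyapunov function.
\end{itemize}

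Instead of estimating the size of the dangerous group, we show that it never becomes isolated. Under (S) we prove that for every $\tau<|a|/(2+|a|)$ and all small $E$,
\begin{equation}\label{introS}
\int_{p^0<E}p^0f\,dp\ \ge\ \tau E\int_{p^0<E}f\,dp-E^3
\end{equation}
uniformly in time. The test function $(p^0-\tau E)\one_{p^0<E}$ coincides with a collision invariant below $E$. Collisions among particles far below $E$ are therefore invisible to it, however fast they are. If \eqref{introS} becomes an equality at a first time and at some level $E$, its validity at the higher levels forces a large population above $E$. An explicit inequality then shows that this population heats the particles below $E$ faster than they cool by evaporation. The ratio $\tau$ is made to vary slowly with $E$, down to values for which \eqref{introS} is trivially true. For this reason no smallness of the data is needed.

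Under (C) we use the mirror image of \eqref{introS}. For a large constant $\Theta$ and all large $E$,
\begin{equation}\label{introC}
\int_{p^0>E}p^0f\,dp\ \le\ \Theta E\int_{p^0>E}f\,dp+\int_{p^0>E}p^0f_0\,dp .
\end{equation}

We do not treat $a>2$, non-radial data for $-2<a<0$, or angle dependent kernels in (S).

\subsection{A brief history of previous results}
For the Newtonian equation with hard potentials, uniform bounds go back to Carleman \cite{Carleman} and Arkeryd \cite{Arkeryd}, exponential moments to Bobylev \cite{Bobylev} (see also \cite{ACGM}), and Maxwellian bounds to Gamba, Panferov and Villani \cite{GPV}. Supercritical Newtonian problems were recently settled through the monotonicity of the Fisher information, by Guillen and Silvestre \cite{GS} for the Landau equation and by Imbert, Silvestre and Villani \cite{ISV} for the non-cutoff Boltzmann equation. For very soft potentials with cutoff the pointwise bound is open in general \cite{Li}. We do not use the Fisher information.

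For massive relativistic particles, existence and moment bounds are due to Lee and Rendall \cite{LR} and to Strain and Yun \cite{SY}. Our starting point is the paper of Jang, Strain and Yun \cite{JSY}. They obtained uniform, polynomial and Maxwellian upper bounds for $\sigma\approx g$ from a relativistic Carleman representation. Jang and Yun \cite{JY} proved $L^p$ bounds. We know of no earlier global well-posedness result for large data when $a=2$.

The massless equation with soft interactions arises near cosmological singularities \cite{LNT}. Lee \cite{Lee} obtained global solutions on an expanding background, where the collision term carries a time-integrable factor. In Minkowski space, Lee, Nungesser, Stalker and Tod \cite{LNST} proved global existence for $\sigma=g^a$ with $0\le a\le1$, but only local existence for $-2<a<0$. Theorem \ref{thmS} answers the global question for bounded radial data in that range, and for all bounded data of finite energy at its most singular endpoint. Solutions near equilibrium with spatial dependence and constant cross section are constructed in \cite{STV}.

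Several auxiliary arguments below are adapted from earlier work. Lemma \ref{cov} is a relativistic form of the change of variables in the cancellation lemma of \cite{ADVW}. The induction on moments follows \cite{Bobylev}, and the use of $(f-h)_+$ for uniqueness follows Lu \cite{Lu}. First contact arguments for a barrier that involves all scales are familiar from \cite{KNV}. The estimates \eqref{introS} and \eqref{introC} appear to be new.

\subsection{Outline of the remainder of this article}
Section \ref{prelim} collects kinematic facts. Section \ref{egain} bounds the gain term by the collision frequency. Section \ref{esol} constructs local solutions and proves \eqref{introS} and \eqref{introC}. Theorem \ref{thmS} is proved in Section \ref{pupper}, and Theorems \ref{thmC} and \ref{thmM} in Section \ref{pmaxwell}.

\section{Preliminary estimates}\label{prelim}

\begin{lemma}\label{energies}
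Fix $p,q$ with $p+q\ne0$. Under $d\omega$, each of $x'$ and $y'$ is uniformly distributed on an interval $[l,z-l]$ with $0\le l\le\min\{x,y\}$. If $\ms=0$, then $l(z-l)=s/4$. For every convex function $\varphi$ on $[0,z]$,
\begin{equation}\label{convex}
\int_\sph\big(\varphi(x')+\varphi(y')\big)\,d\omega\le\frac2z\int_0^z\varphi(r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Any component of $\omega$ is uniform on $[-1,1]$, so the law of $x'$ follows from \eqref{xprime}. Energies are nonnegative, and $\theta=0$ gives $x'=x$, which yields the bounds on $l$. If $\ms=0$, then $4l(z-l)=z^2-|p+q|^2=s$. Finally, the mean of a convex function over an interval centered at $z/2$ increases with the length of the interval.
\end{proof}

Under (S) we write $b=-a/2\in(0,1]$. Since $s=xy|\hat p-\hat q|^2$, the kernel is $B=c\,(xy)^{-b}|\hat p-\hat q|^{2-2b}$. We rescale time so that $c\,|\hat p-\hat q|^{2-2b}$ has mean one on $\sph$. Call $f\ge0$ \emph{admissible} if $b=1$ or $f$ is radial. For such $f$,
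\begin{equation}\label{LS}
Lf=x^{-b}m_{-b}(f).
\end{equation}
Moreover, if $\int\Delta\varphi\,d\omega\le\Gamma(x,y)$ for a symmetric function $\Gamma$ of the two energies, then
\begin{equation}\label{weakS}
\int_\rth Q(f,f)\varphi\,dp\le\iint_{x<y}(xy)^{-b}\,\Gamma(x,y)f(p)f(q)\,dp\,dq,
\end{equation}
and likewise with both inequalities reversed. Radial symmetry enters only through \eqref{LS} and \eqref{weakS}.

Still under (S), let $\|h\|_Y=\int(x^{-3/2}+x)|h|\,dp$ and $\|h\|_X=\|h\|_Y+\|h\|_{L^\infty}$. Note that $\|h\|_X\le C(\|h\|_{L^\infty}+m_1(|h|))$.

\begin{lemma}\label{bilinear}
For the kernels in {\rm(S)} and arbitrary $f,h$,
\[
\|Q^+(f,h)\|_Y+\|Q^+(h,f)\|_Y+\|f\,Lh\|_Y\le C\|f\|_X\|h\|_Y .
\]
\end{lemma}

\begin{proof}
Here $Q^+(f,h)=Q^+(h,f)$. The bound for $fLh$ follows from \eqref{Bupper}, since $x^{-5/2}$ is locally integrable. The weight $x$ in the gain term is handled by \eqref{Bupper} and $x'\le x+y$. For the other weight, Lemma \ref{energies} gives
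\[
\int_\sph x'^{-3/2}d\omega=\frac{2}{\sqrt{l(z-l)}\,(\sqrt l+\sqrt{z-l})}\le\frac4{\sqrt{sz}}\le\frac{4}{x\sqrt y\,|\hat p-\hat q|}.
\]
It remains to bound $\int|f|\,x^{-1-b}|\hat p-\hat q|^{-1}dp$ uniformly in $\hat q$. The region $|\hat p-\hat q|\ge x^{-2-b}$ contributes at most $m_1(|f|)$. Its complement contributes at most $2\pi\|f\|_{L^\infty}\int_0^\infty x^{1-b}\min\{2,x^{-2-b}\}\,dx$, which is finite.
\end{proof}

\begin{lemma}\label{bulk}
Let $\ms=1$ and $f\ge0$. Put $R_*=2m_1/m_0$ and $E_*=4R_*$. Then $\int_{y\le R_*}f\,dq\ge m_0/2$, and
\[
\int_{y\le R_*}v_\phi g^2f(q)\,dq\ge\frac{m_0}{8R_*^3}\,x\qquad\text{for }x\ge E_*.
\]
\end{lemma}

\begin{proof}
The first claim is Chebyshev's inequality. For $y\le R_*$ and $x\ge E_*$, the bound $y-|q|\ge1/(2y)$ gives $g^2\ge x/R_*-2\ge x/(2R_*)$. Now use $v_\phi g^2\ge g^4/(xy)$.
\end{proof}

\section{Estimates of the gain term}\label{egain}

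In this section the kernel is as in (S) or (C), and $h\ge0$ is an arbitrary function.

\begin{lemma}\label{cov}
For $p\neq0$ and every interval $I\subset[0,\pi)$,
\[
\iint v_\phi g^a\,\one_I(\theta)\,h(q')\,d\omega\,dq\le\int_I\frac{\sin\theta\,d\theta}{2\cos^{6+a}(\theta/2)}\ \int v_\phi g^a\,h(q)\,dq .
\]
\end{lemma}

\begin{proof}
Write $\rho=\cos(\theta/2)$. We claim that for $A\ge0$,
\begin{equation}\label{covid}
\iint A(g,\theta)h(q')\,\frac{d\omega\,dq}{q^0}
=\int\frac{dq}{q^0}\,h(q)\int_0^\pi A\Big(\frac g\rho,\theta\Big)\frac{\sqrt{g^2/\rho^2+4\ms^2}}{\rho^3\sqrt s}\,\frac{\sin\theta}2\,d\theta .
\end{equation}
The lemma follows by taking $A=g^{1+a}\sqrt s\,\one_I(\theta)$, because $g^2/\rho^2+4\ms^2\le s/\rho^2$.

Let first $\ms$ be any positive number. Both sides of \eqref{covid} are Lorentz invariant, so we may take $p=0$. Both are then rotation invariant measures acting on $h$, and it suffices to consider $h(q)=H(g(p,q))$. In this frame $dq/q^0=(2\ms^2)^{-1}g^2\sqrt s\,dg\,d\hat q$ and $h(q')=H(\rho g)$. The substitution $g\mapsto g/\rho$ at fixed $\theta$ gives \eqref{covid}.

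For $\ms=0$ it suffices to consider $A\in C_c((0,\infty)\times(0,\pi))$ and $h\in C_c(\rth\setminus\{0\})$, and we let $\ms\to0$ in \eqref{covid}. On the support of the left integrand, $q'$ is bounded and $g(p,q')$ is bounded below. The four-vector $(x+y',p+q')$ therefore stays in a compact set of timelike vectors. Its Lorentz product with $(y,q)$ has modulus at most $g^2+2\ms^2$, so $q$ stays bounded. Dominated convergence now applies on both sides.
\end{proof}

\begin{proposition}\label{gain}
There is $C$, and for each $\eta>0$ there is $C_\eta$, such that for all $K>0$
\[
Q^+(h,h)\le\big(\eta\|h\|_{L^\infty}+C_\eta K\big)Lh+C\|h\|_{L^\infty}\,L(h\one_{h>K}).
\]
\end{proposition}

\begin{proof}
We may replace $\sigma$ by $g^a$ and, using $\omega\mapsto-\omega$, restrict to $\theta\le\pi/2$. For a small angle $\theta_0$,
\[
h(p')h(q')\le\|h\|_{L^\infty}h(q')\one_{\theta\le\theta_0}+K\,h(p')\one_{\theta>\theta_0}+\|h\|_{L^\infty}(h\one_{h>K})(q').
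\]
Apply Lemma \ref{cov} to the first term with $I=[0,\theta_0]$, which gives a factor $C\theta_0^2$, and to the third with $I=[0,\pi/2]$. In the second term replace $\omega$ by $-\omega$ and take $I=[\pi/2,\pi-\theta_0]$.
\end{proof}

\section{Estimates of the solutions}\label{esol}

\subsection{Local solutions and a criterion for boundedness}
A solution on $[0,T]$ is called \emph{regular} in the following cases: under (S), if it is admissible, bounded and in $C([0,T];Y)$; under (C), if $f\le Ae^{-Rx}$ for some $A,R>0$. By \eqref{Bupper}, a regular solution is $C^1$ in time with values in $L^1((1+x)dp)$, and under (C) the same holds with any polynomial weight. It conserves mass, momentum and energy by \eqref{weak}. The constants in our a priori estimates never depend on $T$.

\begin{lemma}\label{local}
Under the assumptions of Theorem \ref{thmS}, there is a regular solution on an interval whose length depends only on $m_0$, $m_1$ and an upper bound for $\|f_0\|_{L^\infty}$. Under {\rm(C)}, if $0\le f_0\le Ae^{-Rx}$, there is a regular solution on an interval whose length depends only on $A$ and $R$.
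\end{lemma}

\begin{proof}
Given $h\ge0$, let $f=\Phi(h)\ge0$ solve $\partial_tf+fLh=Q^+(h,h)$ with datum $f_0$. For $f_i=\Phi(h_i)$,
\begin{equation}\label{diff}
|f_1-f_2|(t)\le\int_0^t\Big(|Q^+(h_1,h_1)-Q^+(h_2,h_2)|+f_2\,|L(h_1-h_2)|\Big)dt' .
\end{equation}

Under (S), consider the admissible $h\in C([0,T];Y)$ with $h\le M$ and $\|h(t)-f_0\|_Y\le\ep$. Take $K=2\|f_0\|_{L^\infty}$, so that $h\one_{h>K}\le2|h-f_0|$. Then $m_{-b}(h\one_{h>K})\le2\ep$, while $m_{-b}(h)\ge m_0^{1+b}m_1^{-b}-\ep$ by Jensen's inequality for $f_0$. By \eqref{LS} and Proposition \ref{gain}, $Q^+(h,h)\le M\,Lh$ if $\ep$ is small and $M\ge K$ is large. Hence $\Phi(h)\le M$. Since also $\Phi(h)\le f_0+\int_0^tQ^+(h,h)\,dt'$, Lemma \ref{bilinear} gives $\|\Phi(h)(t)-f_0\|_Y\le CT$. For small $T$, $\Phi$ maps this set into itself, and it is a contraction by \eqref{diff}.

Under (C), let $w_t=e^{-(R-\mu t)x}$ and $T=R/(2\mu)$, and consider the functions $0\le h\le2Aw_t$. By \eqref{Bupper}, $Q^+(w_t,w_t)=w_tLw_t\le C_Rxw_t$. Also $\int_0^txw_{t'}\,dt'\le w_t/\mu$. For large $\mu$, $\Phi$ is therefore a contraction of this set in the norm $\sup|h|/w_t$.
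\end{proof}

\begin{lemma}\label{entropy}
A regular solution satisfies
\[
\int_{f>K}f\,dp\le\frac C{\log K}\quad(K>1),\qquad Lf\ge c\,x^{a/2},
\]
with constants depending on $f_0$ only through $m_0$, $m_1$ and $\|f_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $f_\ep=f+\ep e^{-x}$, so that $|\log f_\ep|\le C_\ep(1+x)$. Write $F=f(p)f(q)$, $F_\ep=f_\ep(p)f_\ep(q)$ and $F'_\ep=f_\ep(p')f_\ep(q')$. Since $F\log(F_\ep'/F_\ep)\le F_\ep'-F$, formula \eqref{weak} gives
\[
\frac d{dt}\int f_\ep\log f_\ep\,dp\le\frac12\iiint B(F'_\ep-F)=\frac12\iiint B(F_\ep-F)=O(\ep).
\]
Letting $\ep\to0$ we obtain $\int f\log f\le\int f_0\log f_0$. The negative part of $f\log f$ is at most $xf+Ce^{-x/2}$, and the first claim follows. In particular, sets of small measure carry little mass, uniformly in time.

Under (S) the second claim follows from \eqref{LS} and Jensen's inequality. Under (C) it is Lemma \ref{bulk} when $x\ge E_*$. For $x\le E_*$, choose $r>0$ so that the set $\{y\le R_*,\ |p-q|>r\}$ carries mass at least $m_0/4$, and use the inequality $g\ge|p-q|/\sqrt{xy}$ of \cite[Lemma 3.1]{GlSt}.
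\end{proof}

\begin{proposition}\label{criterion}
Let $w=(1+x)^r$ or $w=e^{rx}$ with $r\ge0$. Let $f$ be a regular solution such that, for some $\alpha>0$,
\[
\|wf_0\|_{L^\infty}+\sup_{t\le T}\big(m_{a/2-\alpha}(wf)+m_{a/2+\alpha}(wf)\big)\le M .
\]
Then $\sup_{t\le T}\|wf(t)\|_{L^\infty}\le C$, where $C$ depends only on $\sigma,w,\alpha,M,m_0,m_1$.
\end{proposition}

\begin{proof}
Let $w_n=\min\{w,n\}$ and $h=w_nf$, so that $S=\sup_{t\le T}\|h(t)\|_{L^\infty}$ is finite. For $R>1$ and $K>w(R)$, separating the region $1/R\le x\le R$ from its complement gives
\[
m_{a/2}(h\one_{h>K})\le MR^{-\alpha}+C_R\int_{f>K/w(R)}f\,dp .
\]
By Lemma \ref{entropy}, $m_{a/2}(h\one_{h>K})\to0$ as $K\to\infty$, uniformly in $n$ and $t$. Also $m_{a/2}(h)\le M$. Proposition \ref{gain}, the bound \eqref{Bupper} and the lower bound on $Lf$ now give $Q^+(h,h)\le(\frac12S+C)Lf$. Since $w_n(x)\le w_n(x')w_n(y')$,
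\[
\partial_th+h\,Lf\le Q^+(h,h)\le\big(\tfrac12S+C\big)Lf .
\]
Thus $S\le\max\{M,\frac12S+C\}$, and we let $n\to\infty$.
\end{proof}

\subsection{The maximum principle at low energies}
Assume (S), and let $f$ be a regular solution. Suppressing the time variable, we put
\[
N(E)=\int_{x<E}f\,dp,\qquad U(E)=\int(E-x)_+f\,dp,\qquad G_j(E)=\int_{x\ge E}x^{-j}f\,dp .
\]
Then $U'=N$, and for $j>0$ Fubini's theorem gives
\begin{equation}\label{taylor}
G_j(E)=j(j+1)\int_E^\infty r^{-j-2}\big[U(r)-U(E)-(r-E)N(E)\big]\,dr .
\end{equation}
The bracket equals $\int_{x\ge E}(r-x)_+f\,dp$ and is nonnegative. By Lemma \ref{entropy} and Chebyshev's inequality, there are $\bar E,c_0>0$ such that
\begin{equation}\label{c0}
G_b(E)\ge c_0\qquad\text{for }E\le\bar E\text{ and all }t.
\end{equation}

The following inequality is the heart of the paper.

\begin{lemma}\label{key}
Let $0<\tau<\frac12$, $\delta=1-2\tau$ and $\psi=(x-\tau E)\one_{x<E}$. Suppose that $N=N(E)>0$ and $\int f\psi\,dp=-DEN$ with $D\ge0$. Then there is $P\in[0,\tau]$ such that
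\begin{equation}\label{keyineq}
\begin{split}
\frac{\tau^b}{NE^{1-b}}\int Q(f,f)\psi\,dp\ \ge\ &\delta(1-\tau)E\,G_{b+1}(E)+(D+b\delta P)\,G_b(E)\\
&-(1+\delta)\tau P\,NE^{-b}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $E=1$. We bound $\Gamma=\int\Delta\psi\,d\omega$ from below for $x\le y$, using Lemma \ref{energies}.

\emph{Both energies above $1$.} Here $\Gamma=(1-l)_+(\delta+l)/(z-2l)\ge0$.

\emph{One energy on each side,} $x<1\le y$. Here
\[
\Gamma=\frac{(1-l)(\delta+l)}{z-2l}+\tau-x\ \ge\ \delta\,\frac{1-x}y+\tau-x .
\]
Indeed, $(1-l)y-(1-x)(z-2l)$ is affine in $l$, and it equals $x(z-1)\ge0$ at $l=0$ and $x(1-x)\ge0$ at $l=x$.

\emph{Both energies below $1$.} Let $u=z-l$. Since $x-\tau$ is a collision invariant, $\Gamma=0$ if $u\le1$. If $u>1$, then
\[
\Gamma=-\frac{(u-1)(u+\delta)}{2u-z}\ \ge\ -\frac{(z-1)(z+\delta)}z\ \ge\ -(1+\delta)(z-1),
\]
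where we used $(z-1)(2u-z)-(u-1)z=(2-z)(z-u)\ge0$. The inequality $(1-\xi\zeta)_+\le(1-\xi)_++(1-\zeta)_+$, with $\xi=1/x-1$ and $\zeta=1/y-1$, reads
\[
\frac{(z-1)_+}{xy}\le\frac{(2x-1)_+}x+\frac{(2y-1)_+}y .
\]
Therefore, in this case,
\[
(xy)^{-b}\,\Gamma\ge-(1+\delta)\Big(y^{1-b}\frac{(2x-1)_+}x+x^{1-b}\frac{(2y-1)_+}y\Big).
\]

Let $\langle\cdot\rangle$ denote the mean with respect to $N^{-1}f\one_{x<1}\,dp$, so that $\langle x\rangle=\tau-D$. Put $P=\langle(2x-1)_+/x\rangle$. Since $2x-1\le x^2$, we have $P\le\tau$. By \eqref{weakS},
\[
\frac1N\int Q(f,f)\psi\,dp\ge\delta\,G_{b+1}\big\langle x^{-b}(1-x)\big\rangle+G_b\big\langle x^{-b}(\tau-x)\big\rangle-(1+\delta)NP\big\langle x^{1-b}\big\rangle .
\]
Jensen's inequality gives $\langle x^{1-b}\rangle\le\tau^{1-b}$ and $\langle x^{-b}(1-x)\rangle\ge\tau^{-b}(1-\tau)$. For the middle term we use $1-r^b\ge b(1-r)$ and the identity $(x-\tau)^2-\delta(2x-1)=(x-1+\tau)^2$. They give
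\begin{align*}
\Big(\frac\tau x\Big)^b(\tau-x)&=\tau-x+\Big(1-\Big(\frac\tau x\Big)^b\Big)(x-\tau)\\
&\ge\tau-x+b\,\frac{(x-\tau)_+^2}x\ \ge\ \tau-x+b\delta\,\frac{(2x-1)_+}x .
\end{align*}
Hence $\langle x^{-b}(\tau-x)\rangle\ge\tau^{-b}(D+b\delta P)$, and \eqref{keyineq} follows.
\end{proof}

\begin{proposition}\label{maxS}
For each $0<\tau_*<b/(1+b)$ there is $E_0>0$, depending only on $b$, $\tau_*$, $m_0$, $m_1$ and $\|f_0\|_{L^\infty}$, such that
\[
U(E)\le(1-\tau_*)EN(E)+E^3\qquad\text{for }0<E\le E_0,\ 0\le t\le T .
\]
\end{proposition}

This is \eqref{introS}.

\begin{proof}
\emph{Step 1: choice of the barrier.} For $0<\tau\le\tau_*$ write $\kappa=\tau/(1-\tau)$, so that $\kappa\le\kappa_*=\tau_*/(1-\tau_*)<b$. For $0<\tau'\le\tau$ and $j\in\{b,b+1\}$ let
\[
I_j(\tau,\tau',\Lambda)=j(j+1)\int_1^\Lambda\zeta^{-j-2}\Big[(1-\tau)\big(\zeta^{1/(1-\tau')}-1\big)-(\zeta-1)\Big]d\zeta .
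\]
When $\tau'=\tau$, the bracket equals $\int_1^\zeta(\zeta-r)\kappa r^{\kappa-1}dr$, which lies between $0$ and $(\kappa/\kappa_*)\zeta^{1+\kappa_*}$. Thus $I_j(\tau,\tau,\infty)=\kappa/(j-\kappa)\ge\tau/2$, and
\[
I_j(\tau,\tau',\Lambda)\ge\frac\kappa{j-\kappa}-C\tau\Lambda^{\kappa_*-b}-C_\Lambda(\tau-\tau'),
\]
with constants independent of $\tau$ and $\tau'$. Let $\ep=(1-2\tau_*)/4$. We choose $\Lambda$ large, and then $\eta>0$ small and $K$ large, so that $\vartheta=\Lambda^{-\eta}-\Lambda^2/K$ is positive and
\begin{equation}\label{Ij}
I_j(\tau,\vartheta\tau,\Lambda)\ge(1-\ep)\frac{\kappa}{j-\kappa}\qquad\text{for all }0<\tau\le\tau_* .
\end{equation}
Next we take $E_1\le\bar E$ with $2K^2E_1^{2-b}<c_0$ and $5\|f_0\|_{L^\infty}E_1<1$. Define
\[
\tau(E)=\tau_*\min\{1,(E_0/E)^\eta\},\qquad W(t,E)=(1-\tau(E))EN(E)-U(E)+E^3 .
\]
Here $E_0<E_1$ is chosen so small that $\tau(E)m_0<E^2$ on $[E_1/\Lambda,E_1]$. It suffices to show that $W>0$ on $[0,T]\times(0,E_1]$.

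\emph{Step 2: first contact.} We have
\[
W=\int_{x<E}(x-\tau(E)E)f\,dp+E^3\ge E^3-\tau(E)EN(E).
\]
Hence $W>0$ at $t=0$, and also for $E\in[E_1/\Lambda,E_1]$. Since $f$ is bounded on $[0,T]$, $W>0$ for all sufficiently small $E$ as well. If the claim fails, there are therefore a first time $t>0$ and a level $E<E_1/\Lambda$ with
\[
W(t,E)=0,\qquad\partial_tW(t,E)\le0,\qquad W(t,\cdot)\ge0\ \text{ on }(0,E_1].
\]
Write $\tau=\tau(E)$ and $N=N(E)>0$. Lemma \ref{key} applies with $D=E^2/N$, and $\partial_tW=\int Q(f,f)\psi\,dp$. We reach a contradiction by showing that the right side of \eqref{keyineq} is positive.

\emph{Step 3: the case $\tau N\le KE^2$.} By \eqref{c0} and $P\le\tau$, the right side of \eqref{keyineq} is at least
\[
\frac{c_0E^2}N-2\tau^2NE^{-b}\ge\frac{E^2}N\big(c_0-2K^2E^{2-b}\big)>0 .
\]

\emph{Step 4: the case $\tau N>KE^2$.} For $r\in[E,\Lambda E]$ we have $\tau(r)\ge\Lambda^{-\eta}\tau$ and $r^3\le(\Lambda^2/K)\tau\,rN(r)$. So $W(t,r)\ge0$ implies $U(r)\le(1-\vartheta\tau)\,rU'(r)$. We integrate this and use $U(E)\ge(1-\tau)EN$, which follows from $W(t,E)=0$. The result is
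\[
U(\zeta E)-U(E)\ge(1-\tau)EN\big(\zeta^{1/(1-\vartheta\tau)}-1\big),\qquad1\le\zeta\le\Lambda .
\]
By \eqref{taylor} and \eqref{Ij}, $G_j(E)\ge(1-\ep)\frac{\kappa}{j-\kappa}NE^{-j}$ for $j=b,b+1$. Since $b\le1$,
\[
\frac{b\kappa}{b-\kappa}\ge\frac\kappa{1-\kappa}=\frac\tau\delta,\qquad\frac\kappa{b+1-\kappa}\ge\frac\kappa{2-\kappa}=\frac\tau{2-3\tau}.
\]
The right side of \eqref{keyineq}, divided by $\tau NE^{-b}$, is therefore at least
\begin{align*}
(1-\ep)\Big(\frac{\delta(1-\tau)}{2-3\tau}+P\Big)-(1+\delta)P
&\ge\delta\Big(\frac{1-\tau}{2-3\tau}-\tau\Big)-\ep\\
&=\frac\delta3\Big(1+\frac{(1-3\tau)^2}{2-3\tau}\Big)-\ep .
\end{align*}
This is positive because $\delta\ge4\ep$.
\end{proof}

\subsection{The maximum principle at high energies}
Now assume (C). The constants in this subsection depend only on $\sigma_\pm$ and on upper and lower bounds for $m_0$ and $m_1$.

\begin{proposition}\label{maxC}
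There is $\Theta\ge2$ such that every regular solution satisfies \eqref{introC} for all $E\ge E_*$. Consequently, for $0<\alpha\le1/(2\Theta)$,
\begin{equation}\label{malpha}
m_{1+\alpha}(f(t))\le2m_1E_*^\alpha+2m_{1+\alpha}(f_0).
\end{equation}
\end{proposition}

\begin{proof}
Fix $E\ge E_*$ and $\Theta\ge2$, and put $n=\int_{x>E}f\,dp$. Let
\[
\psi=(\Theta E-x)\one_{x>E},\qquad\chi=(\Theta E-x)\one_{x\le E}.
\]
Then $\Delta\psi=-\Delta\chi$, and $\frac12\Theta E\le\chi\le\Theta E$ on $\{x\le E\}$. We consider pairs with $y\le x$ and let $\Omega=\{\omega:\min\{x',y'\}\le E\}$. By Lemma \ref{energies}, the probability $|\Omega|$ is at most $2E/(x-y)$. The constants $c,C$ below do not depend on $\Theta$ or $E$.

If $x\le E$, then $x',y'\le\Theta E$ and so $\Delta\psi\ge0$.

If $y\le E<x$, then $\Delta\psi\ge\Theta E(\frac12-2\cdot\one_\Omega)$. Let $\Lambda=32\sigma_+/\sigma_-$. For $x\ge\Lambda E$ we have $|\Omega|\le4/\Lambda$, and hence $\int\sigma\Delta\psi\,d\omega\ge\frac14\sigma_-\Theta Eg^2$. By Lemma \ref{bulk}, these pairs contribute at least $c\,\Theta E\int_{x\ge\Lambda E}xf\,dp$ to \eqref{weak}. By \eqref{Bupper}, the pairs with $x<\Lambda E$ contribute at least $-C\Theta E\cdot En$.

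If $y>E$, then $\Delta\psi\ge-2\Theta E\,\one_\Omega$. On $\Omega$ we have $s\le4x'y'\le8Ex$, so that $B\le\sigma_+s^2/(xy)\le CE^2x/y$. Moreover $|\Omega|\le4y/x$, as one sees by treating $y\ge x/2$ and $y<x/2$ separately. Since $En\le m_1$, these pairs contribute at least $-C\Theta E\cdot(En)^2\ge-C\Theta E\cdot En$.

Adding the three cases, and using $\int_{E<x<\Lambda E}xf\,dp\le\Lambda En$, we find
\[
\frac d{dt}\int f\psi\,dp\ge\Theta E\Big(c\int_{x>E}xf\,dp-CEn\Big).
\]
With $\Theta=\max\{2,C/c\}$, the right side is at least $-c\,\Theta E\int f\psi\,dp$. Hence $\int f\psi\,dp\ge\min\{0,\int f_0\psi\,dp\}$, which gives \eqref{introC}.

For $E<E_*$ the left side of \eqref{introC} is at most $m_1$. Multiplying by $\alpha E^{\alpha-1}$ and integrating over $E>0$, we obtain
\[
m_{1+\alpha}(f)\le m_1E_*^\alpha+\frac{\alpha\Theta}{1+\alpha}\,m_{1+\alpha}(f)+m_{1+\alpha}(f_0).
\]
This proves \eqref{malpha}.
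\end{proof}

\section{Propagation of the uniform upper bound}\label{pupper}

In this section we assume (S), and $f$ is a regular solution. We first deduce from Proposition \ref{maxS} that a single low energy scale carries only a small part of the collision frequency.

\begin{lemma}\label{spread}
For each $\ep>0$ there is $E_2\in(0,\bar E]$ such that $N(E)\le\ep E^bG_b(E)$ for $E\le E_2$ and all $t$.
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,b)$ and $\Lambda>2$ with
\[
b(b+1)\int_2^\Lambda\zeta^{-b-2}\big[(\zeta/2)^{1+\kappa}-\zeta\big]\,d\zeta\ge\frac1\ep .
\]
This is possible because the integral diverges for $\kappa=b$ and $\Lambda=\infty$. Let $\tau=\kappa/(1+\kappa)$, fix $\tau_*\in(\tau,b/(1+b))$, and let $E\le E_0/\Lambda$, with $E_0$ from Proposition \ref{maxS}.

If $(\tau_*-\tau)N(E)\le\Lambda^2E^2$, the claim follows from \eqref{c0} once $E$ is small. Otherwise Proposition \ref{maxS} gives $U(r)\le(1-\tau)rU'(r)$ on $[E,\Lambda E]$. Then, for $2\le\zeta\le\Lambda$,
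\[
U(\zeta E)\ge(\zeta/2)^{1+\kappa}U(2E)\ge(\zeta/2)^{1+\kappa}EN(E).
\]
Since $U(E)\le EN(E)$, the claim follows from \eqref{taylor}.
\end{proof}

\begin{proposition}\label{morrey}
There is $A$, depending only on $b$, $m_0$, $m_1$ and $\|f_0\|_{L^\infty}$, such that $N(E)\le6AE^{b+1/2}$ for all $E>0$ and all $t$. In particular, $m_{-b-1/4}(f(t))\le C$.
\end{proposition}

\begin{proof}
Let $\ep\le1/16$ be a small absolute constant, and take $E_2$ from Lemma \ref{spread}. We show that $U(E)<AE^{b+3/2}$ for large $A$. This suffices, since $N(E)\le U(2E)/E$.

For large $A$ the inequality holds at $t=0$, and for $E\ge E_2/8$ at all times. It also holds for very small $E$, because $f$ is bounded on $[0,T]$. If it fails, there are a first time and a level $E<E_2/8$ at which $U(E)=AE^{b+3/2}$ and $\partial_tU(E)\ge0$. Put $G=G_b(8E)>0$. At this time
\begin{equation}\label{twobounds}
N(r)\le6Ar^{b+1/2}\quad(r>0),\qquad N(r)\le\ep\,G\,r^b\quad(8E\le r\le E_2).
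\end{equation}
We apply \eqref{weakS} to $\varphi=(E-x)_+$, for pairs with $x\le y$. The constants $C$ below are absolute.

If $y\le E/2$, then $\Delta\varphi=0$. If $E/2<y<8E$, convexity gives
\[
\Delta\varphi\le\varphi(0)+\varphi(z)-\varphi(x)-\varphi(y)\le x .
\]
By \eqref{twobounds}, these pairs contribute at most $CE^{1-2b}N(8E)^2\le C\ep AGE^{3/2}$.

If $y\ge8E$, then \eqref{convex} gives
\[
\int\Delta\varphi\,d\omega\le\frac{E^2}y-\varphi(x)\le-\frac34\varphi(x)+\frac{E^2}y\one_{x>E/2}.
\]
The first term on the right contributes at most $-\frac34GE^{-b}U(E)=-\frac34AGE^{3/2}$. The second contributes
\begin{equation}\label{fargain}
E^2\int_{x>E/2}x^{-b}\,G_{b+1}(\max\{x,8E\})\,f\,dp .
\end{equation}
We have $G_{b+1}(r)\le(b+1)\int_r^\infty\rho^{-b-2}N(\rho)\,d\rho$. So \eqref{twobounds} yields
\[
G_{b+1}(r)\le\frac{2\ep G}r+\frac{m_0}{E_2^{b+1}}\quad(r\ge8E),\qquad G_{b+1}(E/2)\le CAE^{-1/2},
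\]
and also $G_b(E/2)\le(1+16\ep)G\le2G$. Hence \eqref{fargain} is at most $C\ep AGE^{3/2}+2m_0E_2^{-b-1}GE^2$. Altogether,
\[
\partial_tU(E)\le GE^{3/2}\Big(-\frac34A+C\ep A+2m_0E_2^{-b-1/2}\Big).
\]
This is negative if $\ep$ is small and $A$ is large, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
By Proposition \ref{morrey}, we can apply Proposition \ref{criterion} with $w=1$ and $\alpha=\min\{b,1/4\}$. Thus every regular solution with datum $f_0$ satisfies $\|f(t)\|_{L^\infty}\le C$, independently of its lifespan. Lemma \ref{local} can then be iterated with a fixed time step, which gives the global solution.

If $f_1$ and $f_2$ are two solutions in the stated class, their $X$ norms are locally bounded. Inequality \eqref{diff} with $h_i=f_i$ and Lemma \ref{bilinear} give $\|(f_1-f_2)(t)\|_Y\le C\int_0^t\|f_1-f_2\|_Y\,dt'$. Hence $f_1=f_2$.
\end{proof}

\section{Propagation of the polynomial and the Maxwellian upper bounds}\label{pmaxwell}

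\subsection{The supercritical case}

\begin{proof}[Proof of Theorem \ref{thmM} under {\rm(S)}]
By Propositions \ref{criterion} and \ref{morrey}, it suffices to bound $\int e^{\lambda x}f\,dp$ uniformly in time for some $\lambda\in(0,R_0]$. Let $\varphi=(x-E)_+$ and $V(t,E)=\int f\varphi\,dp$. By \eqref{convex},
\begin{align*}
\int\Delta\varphi\,d\omega&\le\varphi(z)-\varphi(x)-\varphi(y)-E\Big(1-\frac Ez\Big)_+\\
&\le\min\{x,y\}\one_{z>E}-\frac E2\Big(\frac{\varphi(x)}x+\frac{\varphi(y)}y\Big).
\end{align*}
So \eqref{weakS} and $m_{-b}\ge c_0$ give $\partial_tV\le I_+-I_-$, where
\[
I_+=2E^{-b}\iint_{y\le x,\ z>E}y^{1-b}f(p)f(q)\,dp\,dq,\qquad I_-=\frac{c_0}2\int\frac{E\varphi(x)}{x^{1+b}}f\,dp .
\]
Let $\beta(E)=Ae^{-\lambda E}(1+\lambda E)^{-3}$ with $A=250e^4m_1$ and $\lambda\le1$. For $\lambda E\le4$ we have $V\le m_1<\beta$. For small $\lambda$ we also have $V(0,E)\le\beta(E)$ for all $E$. From now on $\lambda E\ge4$, and the constants do not depend on $\lambda$.

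Suppose that $V(t,\cdot)\le2\beta$ on $[0,E]$. For $1/\lambda\le r\le E$,
\[
r\int_{x>r}f\,dp\le\int_{x>r}xf\,dp\le\lambda r\,V(t,r-1/\lambda)\le C\lambda r\,\beta(r).
\]
Summing over $r=j/\lambda$ with $1\le j\le\lambda E/2$, we get
\begin{equation}\label{expS}
\int(1+y)\,e^{\lambda\min\{y,E/2\}}f\,dq\le C .
\end{equation}
In $I_+$ we have $x>E-\min\{y,E/2\}$. Moreover $\beta(E-r)\le8e^{\lambda r}\beta(E)$ for $0\le r\le E/2$. Integrating first in $p$ and using \eqref{expS}, we find
\begin{equation}\label{Iplus}
I_+\le C\lambda E^{-b}\beta(E).
\end{equation}
Suppose next that $V(t,E)=\beta(E)$ and $V(t,3E)\le2\beta(3E)$. Then $\int_{x>6E}\varphi f\,dp\le2V(t,3E)\le\frac12\beta(E)$, and therefore
\begin{equation}\label{Iminus}
I_-\ge cE^{-b}\beta(E).
\end{equation}

Fix $\lambda$ with $C\lambda<\min\{c,\frac12\}$, for the constants in \eqref{Iplus} and \eqref{Iminus}. Assume that $V(t_0,\cdot)\le\beta$, and let $J=[t_0,t_0+1]$. If $V\le2\beta$ on $J\times[0,E]$, then \eqref{Iplus} gives $V(t,E)\le\frac32\beta(E)$ on $J$. Since $V$ is Lipschitz in $E$ uniformly in time, a continuity argument in $E$ shows that $V\le2\beta$ on $J\times[0,\infty)$. By \eqref{Iplus} and \eqref{Iminus}, $\partial_tV<0$ wherever $V=\beta$. Hence $V\le\beta$ on $J$, and by induction for all times. Letting $E\to\infty$ in \eqref{expS} completes the proof.
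\end{proof}

\subsection{The critical case}

\begin{lemma}\label{moments}
Assume {\rm(C)}, let $0<\alpha\le1/(2\Theta)$, and let $f$ be a regular solution. Then
\begin{equation}\label{creation}
m_2(f(t))\le C(1+t^{\alpha-1}),\qquad\int f\,e^{c\min\{t,1\}x}\,dp\le C,
\end{equation}
where the constants depend on $f_0$ only through upper and lower bounds for $m_0$ and $m_{1+\alpha}(f_0)$. If $f_0\le C_0e^{-R_0x}$, then $\int fe^{cx}dp\le C$, with constants depending also on $C_0$ and $R_0$.
\end{lemma}

\begin{proof}
For an integer $j\ge2$, \eqref{Bupper} and \eqref{convex} give
\[
\int Q^+(f,f)\,x^j\,dp\le\frac C{j+1}\sum_{i=0}^j\binom ji m_{i+1}m_{j-i+1}.
\]
Lemma \ref{bulk} gives $Lf\ge c(x-E_*)$. For $j$ at least some $j_0$, the terms $i=0$ and $i=j$ are absorbed by the loss term, so that
\begin{equation}\label{mj}
m_j'\le\frac Cj\sum_{i=1}^{j-1}\binom jim_{i+1}m_{j-i+1}-c\,m_{j+1}+Cm_j .
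\end{equation}
By \eqref{malpha} and H\"older's inequality, $m_{i+1}\le C\,m_{j+1}^{(i-\alpha)/(j-\alpha)}$ for $1\le i\le j$. Each product in \eqref{mj} is thus bounded by a power $(j-2\alpha)/(j-\alpha)<1$ of $m_{j+1}$. It follows that $m_j'\le C_j-c_jm_j^{1+1/(j-1-\alpha)}$, and hence
\begin{equation}\label{poly}
m_j(t)\le C_j\big(1+t^{-(j-1-\alpha)}\big),\qquad m_j(t)\le\max\{m_j(0),C_j\}.
\end{equation}
By interpolation with \eqref{malpha}, the first bound extends to all $j\ge2$. This proves the estimate for $m_2$.

We now show by induction that $m_j\le M_j:=m_1A(t)^{j-1}j!/j^3$. We take $A(t)=A_0(1+1/t)$ for \eqref{creation} and $A(t)=A_0$ for the last claim, with $A_0\ge1$. Suppose that $m_i\le M_i$ for $1\le i<j$ and that $m_j=M_j$ at some time, where $j\ge j_0$. The first term in \eqref{mj} is then at most
\[
\frac Cj\,A^jj!\sum_{i=1}^{j-1}\frac1{(i+1)^2(j-i+1)^2}\le CAM_j,
\]
while $m_{j+1}\ge m_j(m_j/m_1)^{1/(j-1)}\ge c\,jAM_j$. So there are $j_1\ge j_0$ and $c_1>0$, independent of $A_0$, such that $m_j'\le-c_1jAM_j$ when $j\ge j_1$. On the other hand $M_j'\ge-jAM_j/A_0$. Thus $m_j$ cannot cross $M_j$ if $A_0>1/c_1$. For large $A_0$, \eqref{poly} covers $j<j_1$, and $m_j<M_j$ near $t=0$ for all $j\ge2$. This closes the induction. Summing the exponential series gives $\int fe^{x/A(t)}dp\le m_0+2m_1$.
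\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM} under {\rm(C)}]
By Lemma \ref{moments} and Proposition \ref{criterion}, every regular solution with datum $f_0$ satisfies $f\le C_1e^{-R_1x}$, with constants independent of its lifespan. Iterating Lemma \ref{local} gives a global solution with this bound. By the uniqueness proved next, it is the solution of Theorem \ref{thmC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Stability.} Let $f$ be a solution which conserves energy and has $m_2(f)$ locally integrable in time. Let $h$ be any solution with $m_1(h(t))\le m_1(h_0)<\infty$. We claim that
\begin{equation}\label{stab}
m_1(|f-h|(t))\le m_1(|f_0-h_0|)\exp\Big(C\int_0^tm_2(f)\,dt'\Big).
\end{equation}
Put $\psi=x\one_{f>h}$. For almost every $p$ we have $\partial_t\,x(f-h)_+=(Q(f,f)-Q(h,h))\psi$. By \eqref{Bupper}, the functions $xQ^+(f,f)$, $xfLf$ and $\psi hLh\le xfLh$ are integrable on $\rth\times[0,t]$. The identity then shows that $\psi Q^+(h,h)$ is integrable too. So \eqref{weak} applies. With $Z=f(p)f(q)-h(p)h(q)$ it gives
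\[
\frac d{dt}m_1((f-h)_+)=\frac12\iiint B\,Z\,\Delta\psi .
\]
If both or neither of $p,q$ lie in $\{f>h\}$, then $Z\Delta\psi\le0$. If only $p$ does, then
\[
-x\le\Delta\psi\le y,\qquad-f(p)\,|f-h|(q)\le Z\le|f-h|(p)\,f(q),
\]
and the remaining case is symmetric. The derivative is therefore at most $Cm_2(f)\,m_1(|f-h|)$. Since $m_1(|f-h|)=2m_1((f-h)_+)+m_1(h)-m_1(f)$, Gronwall's lemma gives \eqref{stab}.

\emph{Existence and uniqueness.} Let $f^n$ be the global regular solution, constructed in the preceding proof, with datum $\min\{f_0,n\}\one_{|p|\le n}$. Fix $\alpha\le\min\{k-1,1/(2\Theta)\}$, where $\Theta$ is valid for all large $n$. The bounds \eqref{creation} are then uniform in $n$. By \eqref{stab}, $f^n$ converges in $C([0,T];L^1(x\,dp))$ for every $T$. By \eqref{Bupper} the limit $f$ is a solution, and it conserves mass, momentum and energy. It inherits \eqref{creation} by Fatou's lemma. Together with \eqref{stab}, this proves (1) and (2).

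\emph{Upper bounds.} Since $x'^k+y'^k-x^k-y^k\le C(x^{k-1}y+xy^{k-1})$, we have $m_k(f^n)'\le Cm_2(f^n)\,m_k(f^n)$. The first bound in \eqref{creation} therefore controls $m_k(f^n)$ for $t\le1$, and the second controls it for $t\ge1$, uniformly in $n$. Proposition \ref{criterion} with $w=(1+x)^r$, and with $k-1-r$ in place of $\alpha$, now bounds $\|wf^n(t)\|_{L^\infty}$ uniformly in $n$ and $t$. Letting $n\to\infty$ proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R.~Alexandre, L.~Desvillettes, C.~Villani, and B.~Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. \textbf{152} (2000), 327--355.

\bibitem{ACGM} R.~Alonso, J.~A. Ca\~nizo, I.~M. Gamba, and C.~Mouhot, \emph{A new approach to the creation and propagation of exponential moments in the Boltzmann equation}, Comm. Partial Differential Equations \textbf{38} (2013), 155--169.

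\bibitem{Arkeryd} L.~Arkeryd, \emph{$L^\infty$ estimates for the space-homogeneous Boltzmann equation}, J. Statist. Phys. \textbf{31} (1983), 347--361.

\bibitem{Bobylev} A.~V. Bobylev, \emph{Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems}, J. Statist. Phys. \textbf{88} (1997), 1183--1214.

\bibitem{Carleman} T.~Carleman, \emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksells, Uppsala, 1957.

\bibitem{DeGroot} S.~R. de~Groot, W.~A. van Leeuwen, and Ch.~G. van Weert, \emph{Relativistic kinetic theory}, North-Holland, Amsterdam, 1980.

\bibitem{DN} G.~S. Denicol and J.~Noronha, \emph{Exact results for the Boltzmann collision operator in $\lambda\phi^4$ theory}, arXiv:2209.10370.

\bibitem{Fournier} N.~Fournier, \emph{On gelation for the Smoluchowski equation}, arXiv:2501.03867.

\bibitem{GPV} I.~M. Gamba, V.~Panferov, and C.~Villani, \emph{Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 253--282.

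\bibitem{GlSt} R.~T. Glassey and W.~A. Strauss, \emph{Asymptotic stability of the relativistic Maxwellian}, Publ. Res. Inst. Math. Sci. \textbf{29} (1993), 301--347.

\bibitem{GS} N.~Guillen and L.~Silvestre, \emph{The Landau equation does not blow up}, arXiv:2311.09420.

\bibitem{ISV} C.~Imbert, L.~Silvestre, and C.~Villani, \emph{On the monotonicity of the Fisher information for the Boltzmann equation}, arXiv:2409.01183.

\bibitem{JSY} J.~W. Jang, R.~M. Strain, and S.-B. Yun, \emph{Propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 149--186.

\bibitem{JY} J.~W. Jang and S.-B. Yun, \emph{Propagation of $L^p$ estimates for the spatially homogeneous relativistic Boltzmann equation}, arXiv:2001.11672.

\bibitem{KNV} A.~Kiselev, F.~Nazarov, and A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.

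\bibitem{Lee} H.~Lee, \emph{The spatially homogeneous Boltzmann equation for massless particles in an FLRW background}, arXiv:2008.03742.

\bibitem{LNST} H.~Lee, E.~Nungesser, J.~Stalker, and P.~Tod, \emph{The massless Boltzmann equation in Minkowski spacetime}, arXiv:2606.30437.

\bibitem{LNT} H.~Lee, E.~Nungesser, and P.~Tod, \emph{The massless Einstein--Boltzmann system with a conformal-gauge singularity in an FLRW background}, arXiv:1903.06067.

\bibitem{LR} H.~Lee and A.~D. Rendall, \emph{The spatially homogeneous relativistic Boltzmann equation with a hard potential}, Comm. Partial Differential Equations \textbf{38} (2013), 2238--2262.

\bibitem{Li} X.~Li, \emph{Leafwise thermalization for the cut-off Boltzmann equation and convergence to equilibrium for large homogeneous data}, arXiv:2612.49026.

\bibitem{Lu} X.~Lu, \emph{Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation}, J. Statist. Phys. \textbf{96} (1999), 765--796.

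\bibitem{MDN} N.~Mullins, G.~S. Denicol, and J.~Noronha, \emph{Far-from-equilibrium kinetic dynamics of $\lambda\phi^4$ theory in an expanding universe}, arXiv:2207.07786.

\bibitem{StrainNewton} R.~M. Strain, \emph{Global Newtonian limit for the relativistic Boltzmann equation near vacuum}, SIAM J. Math. Anal. \textbf{42} (2010), 1568--1601.

\bibitem{StrainCoord} R.~M. Strain, \emph{Coordinates in the relativistic Boltzmann theory}, Kinet. Relat. Models \textbf{4} (2011), 345--359.

\bibitem{STV} R.~M. Strain, M.~Taylor, and R.~Velozo Ruiz, \emph{Future global stability of Maxwell--J\"uttner equilibria and vacuum for the massless Boltzmann equation on FLRW spacetimes}, arXiv:2606.00175.

\bibitem{SY} R.~M. Strain and S.-B. Yun, \emph{Spatially homogeneous Boltzmann equation for relativistic particles}, SIAM J. Math. Anal. \textbf{46} (2014), 917--938.

\end{thebibliography}
\end{document}
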